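\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts}
\def\nn{\nonumber}
\def\Res{\mathop{\rm Res}}
\def\tr{\mathop{\rm tr}}
\def\cG{{\cal G}}
\def\cR{{\cal R}}
\def\cK{{\cal K}}
\def\cD{{\cal D}}
\def\cT{{\cal T}}

\begin{document}

\title{One-loop divergences in non-minimal modified gravity with a dynamical background scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logarithmic divergence of the one-loop effective action of non-minimal modified gravity, and more generally of $F(R,\phi,X)$ gravity, is obtained on an arbitrary non-degenerate classical solution. No symmetry or slow variation of the background is assumed, and the metric is quantized together with the scalar. When the background scalar is not constant, the fluctuations propagate on two different cones and mix through derivatives. We evaluate $\zeta(0)$ for such an operator in closed form. The resulting counterterm is covariant, gauge independent and exact in the sound speed. It also gives the counterterm of k-essence coupled to quantum Einstein gravity. The formula is compared with independent calculations from the physical modes, and it is applied to an exact de Sitter solution with a non-constant scalar.
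\end{abstract}

\maketitle

\section{Introduction}

Modified gravity provides a common framework for inflation and dark energy. In its non-minimal version, a function $f(R)$ of the curvature multiplies the matter Lagrangian \cite{NO} (see \cite{rev} for a review and generalizations). In cosmological applications the matter is often a scalar field which evolves in time, so quantum corrections are needed on backgrounds where this field is not constant.

Cognola, Elizalde, Nojiri and Odintsov \cite{CENO} found the one-loop effective action of the model on de Sitter space with a constant scalar, and used its logarithmic part to discuss the induced cosmological constant. They left the case of a dynamical scalar open. The extension to general Lagrangians $F(R,\phi,X)$, $X$ being the kinetic term, was also made for a constant scalar on de Sitter space \cite{BCOZ}. On arbitrary backgrounds the one-loop divergences are known for Einstein gravity with a canonical scalar \cite{tHV}, for scalar-tensor theories \cite{BKK} and for $f(R)$ gravity \cite{RS}. In all these cases there is a single characteristic cone. The same is assumed in the heat-kernel methods for non-minimal operators of Refs.~\cite{nonmin}.

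In non-minimal gravity a background gradient gives the scalar a sound speed $c\neq1$, as in k-essence \cite{GM}. If the metric is not quantized, the divergence follows from the acoustic metric alone \cite{dRR}. If it is quantized, a single loop contains propagators of both metrics. The leading symbol of such a mixed system was recently used to estimate quantum corrections in degenerate scalar-tensor theories \cite{Tromb}, and residues involving two metrics have been studied in spectral geometry \cite{WW}. To our knowledge the covariant counterterm has not been obtained, even for k-essence.

In the present paper we compute it for $F(R,\phi,X)$ gravity, on every solution which satisfies the conditions (\ref{cond}) below. The result is given in Eqs.~(\ref{main})--(\ref{bs}). The main new step is the formula (\ref{mix}) for the mixing of two fields with different cones. We work on shell, and we do not evaluate the finite non-local part of the effective action.

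Section \ref{S2} describes the classical theory and a de Sitter solution with a non-constant scalar. In Sect.~\ref{S3} the one-loop effective action on an arbitrary solution is written in terms of second-order operators. The mixing formula is derived in Sect.~\ref{S4}. Section \ref{S5} contains the counterterm and its checks, and Sect.~\ref{S6} the application to de Sitter space. A summary is given in Sect.~\ref{S7}.

\section{Non-minimal modified gravity and its Einstein frame}\label{S2}

We use units $16\pi G=1$ and consider, on a closed four-manifold, the Euclidean action
\begin{equation}\label{act}
I_E=\int d^4x\sqrt{\bar g}\,F(\bar R,\phi,\bar X)\,,\qquad
\bar X=\tfrac12\,\bar g^{ij}\phi_i\phi_j\,,\qquad \phi_i=\partial_i\phi\,.
\end{equation}
The non-minimal model is
\begin{equation}\label{model}
F=-\bar R+f(\bar R)\,L\,,\qquad L=\bar X+V(\phi)\,.
\end{equation}
Our $f$ is minus the one in the Euclidean Lagrangian of \cite{CENO}, so that $f=1$ describes an ordinary scalar. The background is any smooth solution on which
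\begin{equation}\label{cond}
F_R<0\,,\qquad F_{RR}\neq0\,,\qquad F_X>0\,,\qquad
\frac1{c^2}\equiv1+\frac{2\bar X}{F_X}\Big(F_{XX}-\frac{F_{RX}^2}{F_{RR}}\Big)>0\,.
\end{equation}
For the model (\ref{model}) one has $c^{-2}=1-2\bar Xf'^2/(ff''L)$.

Let us replace $F$ by $F(\varrho,\phi,\bar X)+\Phi(\varrho-\bar R)$, with auxiliary fields $\varrho$ and $\Phi$. On shell $\varrho=\bar R$ and $\Phi=-F_R$. In the quadratic action, $\delta\Phi$ imposes $\delta\varrho=\delta\bar R$ and returns the second variation of (\ref{act}). Since $F_{RR}\ne0$, we may instead integrate first over $\delta\varrho$, which appears without derivatives. Setting $g_{ij}=\Phi\bar g_{ij}$ and $\Phi=e^{\sigma/\sqrt3}$, we then get
\begin{equation}\label{EF}
I_E=\int d^4x\sqrt g\,\Big[-R+\tfrac12\sigma_i\sigma^i+P(\sigma,\phi,X)\Big]\,,\qquad
P=\frac{F(\varrho,\phi,\Phi X)+\Phi\varrho}{\Phi^2}\,,
\end{equation}
where $\sigma_i=\partial_i\sigma$, $X=\frac12g^{ij}\phi_i\phi_j$, and $P$ is taken at its stationary point in $\varrho$. On shell, the Hessian transforms as a tensor under this change of variables. All the Jacobians are ultralocal and have no logarithmic divergence. Hence (\ref{act}) and (\ref{EF}) have the same on-shell counterterm, as is familiar for $f(R)$ gravity \cite{RS}.

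We introduce the quantities
\begin{equation}
y=\sqrt{2XP_X}\,,\quad q=\frac{2XP_{XX}}{P_X}=\frac1{c^2}-1\,,\quad n=\ln c\,,\quad
\lambda=\frac{P_{X\sigma}}{P_X}\,,\quad W=P-XP_X\,,\quad u_i=\frac{\phi_i}{\sqrt{2X}}\,.
\end{equation}
The field equations read
\begin{equation}\label{eom}
R_{ij}=\tfrac12(S_{ij}+Wg_{ij})\,,\qquad \Box\sigma=P_\sigma\,,\qquad \nabla_i(P_X\phi^i)=P_\phi\,,\qquad
S_{ij}\equiv\sigma_i\sigma_j+y^2u_iu_j\,.
\end{equation}
Let $\gamma_{ij}=g_{ij}-u_iu_j$. A dot denotes $u^i\nabla_i$, a subscript $u$ denotes contraction with $u^i$, and $D_i=\gamma_i{}^j\nabla_j$. The geometry of the level surfaces of $\phi$ is described by
\begin{equation}
\nabla_iu_j=K_{ij}+u_ia_j\,,\qquad K_{ij}=\Sigma_{ij}+H\gamma_{ij}\,,\qquad a_i=\tfrac12D_i\ln X\,,
\end{equation}
with $\Sigma_{ij}$ symmetric and traceless. The acoustic metric is
\begin{equation}
\hat g_{ij}=\gamma_{ij}+c^2u_iu_j\,,\qquad \hat g^{ij}=g^{ij}+q\,u^iu^j\,,\qquad \sqrt{\hat g}=c\sqrt g\,.
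\end{equation}
It is smooth also where $\phi_i=0$. It differs from $g_{ij}$ only in the lapse, and the Gauss--Codazzi formula gives
\begin{align}\label{cR}
\cR\equiv\hat R-6c^{1/2}\hat\Box c^{-1/2}
={}&R-q\,(\Sigma^2+12H^2+6\dot H)+c^{-2}\big(3\ddot n+15H\dot n-\tfrac92\dot n^2\big)\nn\\
&+\nabla^iD_in-\tfrac12D_inD^in+2a^iD_in\,,
\end{align}
where $\Sigma^2=\Sigma_{ij}\Sigma^{ij}$.

For the model (\ref{model}), put $N=1-f'V$ and $J=1/(f''L)$. Differentiation of (\ref{EF}) yields
\begin{gather}
\Phi=1-f'L\,,\qquad P_X=\frac f\Phi\,,\qquad P_{XX}=-Jf'^2\,,\qquad W=\frac{fV-\bar Rf'L}{\Phi^2}\,,\nn\\
P_{X\phi}=-\frac{Jf'^2V'}{\Phi}\,,\qquad P_{X\sigma}=-\frac{f+Jf'N}{\sqrt3\,\Phi}\,,\qquad
P_{\phi\phi}=\frac{fV''-Jf'^2V'^2}{\Phi^2}\,,\nn\\
P_{\sigma\phi}=-\frac{(2f+Jf'N)V'}{\sqrt3\,\Phi^2}\,,\qquad
P_{\sigma\sigma}=\frac{(\Phi-4)\bar R+f(\bar X+4V)-JN^2}{3\Phi^2}\,.\label{dict}
\end{gather}

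This model admits exact de Sitter solutions with a non-constant scalar. Its equations in the original frame are
\begin{equation}\label{Jeq}
\Phi\bar R_{ij}+\tfrac12F\bar g_{ij}+(\bar g_{ij}\bar\Box-\bar\nabla_i\bar\nabla_j)\Phi=\tfrac12f\phi_i\phi_j\,,\qquad
\bar\nabla^i(f\phi_i)=fV'\,.
\end{equation}
Take the round sphere and measure lengths in units of its radius, so that $\bar R=12$. If $x$ is the cosine of the polar angle, then $\bar\nabla_i\bar\nabla_jx=-x\bar g_{ij}$. Suppose that
\begin{equation}\label{ex}
f(12)=1\,,\qquad f'(12)=-\tfrac1{10}\,,\qquad f''(12)\neq0\,,\qquad V=\tfrac{15}4+\tfrac18\phi_0^2-2\phi^2\,,
\end{equation}
with a constant $\phi_0>0$. Substitution shows that (\ref{Jeq}) is solved by
\begin{equation}\label{sol}
\phi=\phi_0x\,,\qquad L=\tfrac{15}4+\tfrac58\phi_0^2(1-4x^2)\,,\qquad \Phi=1+\tfrac1{10}L\,.
\end{equation}
Conditions (\ref{cond}) hold for small $\phi_0$. For the power law $f=(\bar R/12)^{-6/5}$ they hold whenever $\phi_0^2<2$.

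\section{One-loop quantization around an arbitrary solution}\label{S3}

We shift $g_{ij}\to g_{ij}+h_{ij}$, $\sigma\to\sigma+\eta$, $\phi\to\phi+\delta\phi$. Following 't Hooft and Veltman \cite{tHV}, we include the scalars in the gauge condition:
\begin{equation}
{\cal L}_{gf}=\tfrac12\chi_i\chi^i\,,\qquad
\chi_i=\nabla^jh_{ij}-\tfrac12\nabla_ih-\sigma_i\eta-P_X\phi_i\,\delta\phi\,.
\end{equation}
By (\ref{eom}), the ghost operator is
\begin{equation}
(\Delta_{gh})_{ij}=-g_{ij}\Box-R_{ij}+S_{ij}=-g_{ij}\Box+\tfrac12(S_{ij}-Wg_{ij})\,.
\end{equation}
The first- and second-order changes of $X$ are
\begin{equation}
\phi^i\partial_i\delta\phi-\tfrac12h^{ij}\phi_i\phi_j\,,\qquad
\tfrac12(\nabla\delta\phi)^2-h^{ij}\phi_i\partial_j\delta\phi+\tfrac12h^{ik}h^j_k\phi_i\phi_j\,.
\end{equation}
The expansion of the action contains $-(h^{ij}-\frac12g^{ij}h)(\sigma_i\partial_j\eta+P_X\phi_i\partial_j\delta\phi)$. After an integration by parts, its derivative part cancels against ${\cal L}_{gf}$. Using (\ref{eom}) in the remaining terms, we obtain
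\begin{align}\label{L2}
{\cal L}_2+{\cal L}_{gf}={}&\tfrac14\nabla_kh_{ij}\nabla^kh^{ij}-\tfrac18(\nabla h)^2+\tfrac12(\nabla\eta)^2
+\tfrac12P_X\hat g^{ij}\partial_i\delta\phi\,\partial_j\delta\phi\nn\\
&-\tfrac12R^{ikjl}h_{ij}h_{kl}+\tfrac14S^{ij}h_{ik}h^k_j+\tfrac18Wh^2+\tfrac18qy^2h_{uu}^2
+Q^{ij}h_{ij}\eta+\tfrac12(P_{\sigma\sigma}+\sigma_i\sigma^i)\eta^2\nn\\
&+\big(P_{X\sigma}\eta-\tfrac12P_{XX}h^{ij}\phi_i\phi_j\big)\phi^k\partial_k\delta\phi
+\tfrac12\big[P_{\phi\phi}-\nabla_i(P_{X\phi}\phi^i)+P_Xy^2\big]\delta\phi^2\nn\\
&+\Big\{h^{ij}\big[\nabla_i(P_X\phi_j)-\tfrac12P_{X\phi}\phi_i\phi_j\big]+(P_{\sigma\phi}+P_X\phi^i\sigma_i)\eta\Big\}\delta\phi\,,
\end{align}
where
\begin{equation}
Q_{ij}=\nabla_i\nabla_j\sigma-\tfrac12\lambda y^2u_iu_j\,.
\end{equation}
We write $Q=Q^i_i$ and $S=S^i_i$.

The multiplet $(h_{ij},\eta)$ carries the fibre metric $\frac12h_{ij}h^{ij}-\frac14h^2+\eta^2$. We denote by $[E_{ij};E]$ the section dual to the linear form $E^{ij}h_{ij}+E\eta$. Its square is
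\begin{equation}\label{norm}
[E_{ij};E]^2=2E_{ij}E^{ij}-(E^i_i)^2+E^2\,.
\end{equation}
In terms of this multiplet and of $\varphi=P_X^{1/2}\delta\phi$, the Hessian takes the form
\begin{equation}\label{block}
\Delta=\begin{pmatrix}\Delta_1&M\\M^\dagger&\Delta_2\end{pmatrix},\qquad
\begin{array}{l}
\Delta_1=-\Box+\frac16R+U\,,\\[2pt]
\Delta_2=-\nabla_i\hat g^{ij}\nabla_j+\frac16\cR+m_\phi\,,\\[2pt]
M=\beta\,u^i\nabla_i+e_0\,.
\end{array}
\end{equation}
The tensor block of $U+R/6$ is $U_0+\frac14qy^2\,\epsilon\otimes\epsilon$, where $\epsilon=[u_iu_j;0]$ has unit square and
\begin{equation}
(U_0h)_{ij}=S^k{}_{(i}h_{j)k}-2R_{ikjl}h^{kl}\,,\qquad
w\equiv\epsilon\cdot U_0\epsilon-\tfrac16R=2S_{uu}+W-\tfrac16R\,.
\end{equation}
The off-diagonal block of $U$ is $[Q_{ij};0]$ and its scalar entry is $m_\sigma$. The two mass terms are
\begin{align}
m_\sigma&=P_{\sigma\sigma}+\sigma_i\sigma^i-\tfrac16R\,,\nn\\
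m_\phi&=\frac{P_{\phi\phi}-\nabla_i(P_{X\phi}\phi^i)}{P_X}+y^2
+P_X^{-1/2}\nabla_i\big(\hat g^{ij}\nabla_jP_X^{1/2}\big)-\tfrac16\cR\,.
\end{align}
With the help of $d\ln P_X=\lambda\,d\sigma+\frac12q\,d\ln X+(P_{X\phi}/P_X)\,d\phi$, the coefficients of the mixing become
\begin{align}\label{be}
\beta&=y\big[-\tfrac12q\,u_iu_j\,;\ \lambda\big]\,,\nn\\
e_0&=\Big[yK_{ij}+2u_{(i}D_{j)}y+\big\{(1+\tfrac12q)\dot y+\tfrac12\lambda y\dot\sigma\big\}u_iu_j\,;\
\frac{P_{\sigma\phi}}{\sqrt{P_X}}+y\dot\sigma-\frac{\lambda y\dot P_X}{2P_X}\Big]\,.
\end{align}

Up to zero modes and the usual phase from the conformal factor, the one-loop partition function is $Z^{(1)}=\det\Delta_{gh}\,(\det\Delta)^{-1/2}$. For an elliptic operator ${\cal O}$, let $B({\cal O})$ be $\zeta(0|{\cal O})$ plus the dimension of its generalized kernel. Then
\begin{equation}\label{div}
\Gamma^{(1)}_{\rm div}=-\tfrac12B\ln\Lambda_{UV}^2\,,\qquad
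B=B(\Delta)-2B(\Delta_{gh})\equiv\frac1{16\pi^2}\int d^4x\sqrt g\;b\,.
\end{equation}
On shell $B$ does not depend on the gauge \cite{DeWitt}. The density $b$ is defined up to total derivatives, and equality in this sense will be written $\simeq$.

For an operator $-\Box+R/6+U$ with bundle curvature $\Omega_{ij}$, the density is \cite{Vass}
\begin{equation}\label{a2}
\tr\Big[\tfrac1{120}C^2-\tfrac1{360}\cG+\tfrac1{12}\Omega_{ij}\Omega^{ij}+\tfrac12U^2\Big]\,,
\end{equation}
where $C^2$ is the square of the Weyl tensor and $\cG=R_{ijkl}R^{ijkl}-4R_{ij}R^{ij}+R^2$. This formula covers $\Delta_1$ and $\Delta_{gh}$. It also covers
\begin{equation}\label{D2}
\Delta_2=c^{1/2}\big(-\hat\Box+\tfrac16\hat R+m_\phi\big)c^{-1/2}\,.
\end{equation}
It does not cover $\Delta$, whose principal symbol has two different eigenvalues, $p_1=g^{ij}k_ik_j$ and $p_2=\hat g^{ij}k_ik_j$.

\section{The zeta function of an operator with two characteristic cones}\label{S4}

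In this section $U$, $m_\phi$, $\beta$ and $e_0$ are arbitrary, and the field equations are not used. We define
\begin{equation}
d=\dot\beta+3H\beta\,,\qquad e=e_0-\tfrac12d\,,\qquad
\tau=\dot\beta+\Big(H+\frac{\dot n}{1+c}\Big)\beta\,,\qquad
\cD_i=D_i-a_i+\frac{3+c}{2(1+c)}\,(D_in)\,.
\end{equation}
We shall show that $B(\Delta)=B(\Delta_1)+B(\Delta_2)+(16\pi^2)^{-1}\int\sqrt g\,b_{\rm mix}$, where
\begin{align}\label{mix}
b_{\rm mix}={}&\frac{2c}{1+c}\Big(e+\frac{1-c}{2(1+c)}\,\tau\Big)^2-\frac{2c^3}{3(1+c)^3}\,(\cD_i\beta)^2
+\frac{c(1-c)^2}{15(1+c)^3}\,\beta^2\Sigma^2\nn\\
&-\frac{c^2}{(1+c)^2}\,\big(\beta\cdot U\beta+c\,m_\phi\beta^2\big)+\frac{c^4}{2(1+c)^3}\,(\beta^2)^2\,.
\end{align}

For a classical pseudodifferential operator ${\cal O}$, let $\Res{\cal O}=\int\sqrt g\,\tr\langle o_{-4}\rangle$. Here $o_{-4}$ is the part of the symbol of degree $-4$, and $\langle\ \rangle$ is the average over the sphere $p_1=1$. This is $8\pi^2$ times the Wodzicki residue. It is cyclic, invariant under transposition, and zero for operators of order less than $-4$.

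We use three properties of the residue determinant \cite{Scott}. They hold for operators whose principal symbols have no eigenvalues on some ray, as is the case here. First, $\Res\log$ is additive on products. Second, $\Res\log{\cal O}=-16\pi^2B({\cal O})$ if ${\cal O}$ has order two. Third, $\Res\log(1+{\cal O})$ is given by the Taylor series if ${\cal O}$ has negative integer order.

Let $G_1$ and $G_2$ be parametrices of $\Delta_1$ and $\Delta_2$. Modulo smoothing operators, $\Delta={\rm diag}(\Delta_1,\Delta_2)(1+{\cal O})$, where ${\cal O}$ is off-diagonal and of order $-1$. Only its second and fourth powers contribute, so that
\begin{equation}\label{resK}
\int\sqrt g\,b_{\rm mix}=\Res\cK+\tfrac12\Res\cK^2\,,\qquad \cK=G_2M^\dagger G_1M\,.
\end{equation}

We write $k_i=\omega u_i+{\bf k}_i$, with ${\bf k}$ transverse. Then $p_1={\bf k}^2+\omega^2$ and $p_2=p_1+q\omega^2$. For a function of $\omega$ and $|{\bf k}|$ of degree $-4$, the average equals $(2/\pi)\int_{-\infty}^\infty d\omega$ at $|{\bf k}|=1$. With $s=1+c$, this gives
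\begin{gather}
\Big\langle\frac1{p_1p_2}\Big\rangle=\frac{2c}s\,,\qquad
\Big\langle\frac{\omega^2}{p_1^2p_2}\Big\rangle=\frac{c^2}{s^2}\,,\qquad
\Big\langle\frac{\omega^2}{p_1p_2^2}\Big\rangle=\frac{c^3}{s^2}\,,\nn\\
I_0\equiv\Big\langle\frac{{\bf k}^4}{p_1^2p_2^2}\Big\rangle=\frac{c(s^2+c)}{s^3}\,,\qquad
I_1\equiv\Big\langle\frac{\omega^2{\bf k}^2}{p_1^2p_2^2}\Big\rangle=\frac{c^3}{s^3}\,,\qquad
I_2\equiv\Big\langle\frac{\omega^4}{p_1^2p_2^2}\Big\rangle=\frac{c^4}{s^3}\,.\label{avg}
\end{gather}
The operator $\cK^2$, and the terms of $\cK$ which contain $U$ or $m_\phi$, have order $-4$. Their principal symbols give the second line of (\ref{mix}). We may therefore set $U=m_\phi=0$ from now on.

What remains is the integral of a local covariant expression of dimension four, bilinear in $\beta$ and $e$, whose dimensions are one and two. The bundle curvature could enter only through $\beta\cdot\Omega_{ij}\beta$, which vanishes because the connection preserves the fibre metric. After integration by parts, only $e$, $\beta$ and $\nabla_i\beta$ appear, with coefficients independent of the bundle. It is thus enough to treat $\beta$ and $e$ as functions. We first take them to be supported where $u_i$ is defined and $c\neq1$.

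Write $M=iA+e$, where $A=-i(\beta u^i\nabla_i+\frac12d)$ is self-adjoint and has principal symbol $\beta\omega$. The principal symbol of a commutator is $-i$ times the Poisson bracket. From $\nabla_i\omega=K_{ij}{\bf k}^j+u_i\,a\cdot{\bf k}$ we find, with $K_{\bf kk}=K_{ij}{\bf k}^i{\bf k}^j$,
\begin{align}\label{PB}
\{A,p_1\}&=-2\big[\beta K_{\bf kk}+\omega\,{\bf k}\cdot(D\beta+a\beta)+\omega^2\dot\beta\big]\,,\nn\\
\{A,p_2\}&=\{A,p_1\}+\omega^2(\beta\dot q-2q\dot\beta)\,,\nn\\
\{p_2,p_1\}&=-2\big[\omega^3\dot q+\omega^2\,{\bf k}\cdot(Dq+2qa)+2q\omega K_{\bf kk}\big]\,.
\end{align}

The term of $\Res\cK$ quadratic in $e$ has density $2ce^2/s$. The term linear in $e$ is $i\Res e(G_1AG_2-G_2AG_1)$. The operator in it has order $-4$, and its density is
\begin{equation}\label{cross}
e\,\Big\langle\frac{p_2\{A,p_1\}-p_1\{A,p_2\}-\beta\omega\{p_2,p_1\}}{p_1^2p_2^2}\Big\rangle
=e\big[2qI_1(\dot\beta+H\beta)+(I_2-I_1)\beta\dot q\big]=\frac{2c(1-c)}{s^2}\,e\tau\,.
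\end{equation}

The last term is $\Res(G_2AG_1A)$. The operator has order $-2$, so a direct evaluation would require two subleading orders of its symbol. This can be avoided, because $A^2$ and $\delta\equiv\Delta_2-\Delta_1$ have proportional principal symbols. With $Z=\beta^2/q$, comparison of the quadratic forms gives the exact identity
\begin{equation}\label{A2}
A^2=\tfrac12(Z\delta+\delta Z)+\tfrac14d^2-\tfrac12\nabla_i\big[(\beta d-q\dot Z)u^i\big]-\tfrac16Z(\cR-R)\,,
\end{equation}
in which the last three terms are multiplication operators. Cyclicity and transposition give
\begin{align}
\Res(G_2AG_1A)&=\tfrac12\Res\big([A,G_2][A,G_1]\big)+\Res(G_1A^2G_2)\,,\label{c1}\\
\tfrac12\Res G_1(Z\delta+\delta Z)G_2&=\Res Z(G_1-G_2)+\tfrac14\Res\big([\Delta_1+\Delta_2,Z]\,[G_2,G_1]\big)\,.\label{c2}
\end{align}
For (\ref{c2}) one uses $G_1(Z\delta+\delta Z)G_2=2G_1Z-2ZG_2+G_1[\Delta_1+\Delta_2,Z]G_2$, together with the antisymmetry of $[\Delta_1+\Delta_2,Z]$.

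Now $\Res ZG_1$ is proportional to the derivative of $B(\Delta_1+tZ)$ at $t=0$. This vanishes by (\ref{a2}), since $U=0$. By (\ref{D2}), $\Res ZG_2$ vanishes too. Every other operator in (\ref{A2})--(\ref{c2}) whose residue is needed has order $-4$, so principal symbols suffice. The density of $\Res(G_2AG_1A)$ is therefore $t_1+t_2+t_3+t_4$, where
\begin{align}
t_1&=-\tfrac12\Big\langle\frac{\{A,p_1\}\{A,p_2\}}{p_1^2p_2^2}\Big\rangle\nn\\
&=-2\Big[I_0\beta^2\big(\tfrac2{15}\Sigma^2+H^2\big)+\tfrac13I_1(D\beta+a\beta)^2+I_1H\beta(\dot\beta+\beta_*)+I_2\dot\beta\beta_*\Big]\,,\nn\\
t_2&=-\tfrac14\Big\langle\frac{\{p_1+p_2,Z\}\{p_2,p_1\}}{p_1^2p_2^2}\Big\rangle
=\tfrac23I_1\,DZ\cdot(Dq+2qa)+(1+c^{-2})\dot Z\,(I_2\dot q+2I_1qH)\,,\nn\\
t_3&\simeq\frac c{2s}\,d^2+\frac c{s^2}\,\dot n\,(\beta d-q\dot Z)\,,\qquad\qquad
t_4=-\frac c{3s}\,Z(\cR-R)\,,
\end{align}
and $\beta_*=c^{-2}(\dot\beta+\beta\dot n)$.

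We insert (\ref{cR}) in $t_4$ and integrate by parts the terms with $\dot H$, $\ddot n$ and $\nabla^iD_in$, recalling that $\nabla_iu^i=3H$. Put $\kappa=1-c^2$ and $\beta_i=D_i\beta-a_i\beta$, and note that $q\,\partial Z=2\beta\,\partial\beta+2\beta^2\partial n/\kappa$. In units of $c/s^3$, the coefficients are
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.45}
\begin{array}{l|cccc|c}
&t_1&t_2&t_3&t_4&\text{sum}\\ \hline
\beta^2\Sigma^2&-\frac4{15}(s^2+c)&0&0&\frac13s^2&\frac1{15}(1-c)^2\\
\dot\beta^2&-2c&0&\frac12s^2&0&\frac12(1-c)^2\\
H\beta\dot\beta&-2(1+c^2)&4(1+c^2)&3s^2&-4s^2&(1-c)^2\\
H^2\beta^2&-2(s^2+c)&0&\frac92s^2&-2s^2&\frac12(1-c)^2\\
\beta\dot\beta\dot n&-2c&-\frac{4c(1+c^2)}\kappa&-s&\frac{2s^2}\kappa&\frac{(1-c)^2}s\\
H\beta^2\dot n&-2&\frac{4(1+c^2)}\kappa&3s&-2s-\frac{2s^2}\kappa&\frac{(1-c)^2}s\\
\beta^2\dot n^2&0&-\frac{4c(1+c^2)}{\kappa^2}&-\frac{2s}\kappa&\frac{s^2(5-2c+c^2)}{2\kappa^2}&\frac{(1-c)^2}{2s^2}\\
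\beta a^iD_i\beta&-\frac83c^2&\frac83c^2&0&0&0\\
\beta_i\beta^i&-\frac23c^2&0&0&0&-\frac23c^2\\
\beta\beta^iD_in&0&-\frac{8c^2}{3\kappa}&0&\frac{2c^2s^2}{3\kappa}&-\frac{2c^2(3+c)}{3s}\\
\beta^2(Dn)^2&0&-\frac{8c^2}{3\kappa^2}&0&\frac{c^2s^2(8-s^2)}{6\kappa^2}&-\frac{c^2(3+c)^2}{6s^2}
\end{array}
\end{equation}
All the poles at $c=1$ cancel, and the last column is a combination of three squares:
\begin{equation}
t_1+t_2+t_3+t_4\simeq\frac c{s^3}\Big[\tfrac1{15}(1-c)^2\beta^2\Sigma^2+\tfrac12(1-c)^2\tau^2-\tfrac23c^2(\cD_i\beta)^2\Big]\,.
\end{equation}
Adding (\ref{cross}) and $2ce^2/s$, we obtain the first line of (\ref{mix}).

It remains to remove the restriction on the supports. Both sides of the identity just derived are quadratic forms in $(\beta,e)$. They are defined by differential operators whose coefficients are universal continuous functions of $c>0$ and of the derivatives of the background. Since they agree for $c\ne1$, they agree at $c=1$ as well.

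At the critical points of $\phi$ the vector $u_i$ is undefined, but in (\ref{be}) both $\beta u^i$ and $e$ are smooth and $\beta=O(|\nabla\phi|)$. Multiply $\beta$ and $e$ by a smooth function of $|\nabla\phi|/\varepsilon$ which is zero near the origin and one beyond $1$. Then $\nabla(\beta u^i)$ and $\beta\nabla u$ stay bounded as $\varepsilon\to0$, and dominated convergence applies to both sides. On the critical set itself $\nabla(\beta u^i)=0$ almost everywhere, and the density is $e^2$, which is (\ref{mix}) with $\beta=0$ and $c=1$. This completes the derivation of (\ref{mix}).

\section{The one-loop counterterm}\label{S5}

We begin with the graviton and the ghosts, keeping only $U_0$. On symmetric tensors,
\begin{equation}
\tr U_0=\tfrac52S+R\,,\qquad
\tr U_0^2=\tfrac32S_{ij}S^{ij}+\tfrac14S^2+2S^{ij}R_{ij}+3R_{ijkl}R^{ijkl}\,.
\end{equation}
Moreover, $\tr\Omega_{ij}\Omega^{ij}$ equals $-6R_{ijkl}R^{ijkl}$ for these tensors and $-R_{ijkl}R^{ijkl}$ for vectors. Equations (\ref{a2}) and (\ref{eom}) then give the density $b_0$ written below. The rank-one term in $U$ adds $\frac14qy^2w+\frac1{32}q^2y^4$. The off-diagonal block adds $2Q_{ij}Q^{ij}-Q^2$. The two scalar blocks follow from (\ref{a2}) and (\ref{D2}), the Euler number being the same for $g$ and $\hat g$.

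To evaluate (\ref{mix}), we define
\begin{gather}
\cT=\frac1{1+c}\Big[c\,u^i\nabla_i+(1+2c)H-\frac{1-c}{2(1+c)}\,\dot n\Big]\,,\qquad
v_i=D_iy+\frac{1-c}{2c}\,ya_i\,,\nn\\
\alpha_1=\frac{1+c}{2c^2}\big(\dot y+Hy-\tfrac12\dot ny\big)-4Hy+\tfrac12\lambda y\dot\sigma\,,\qquad
\alpha_2=\frac{P_{\sigma\phi}}{\sqrt{P_X}}+y\dot\sigma-\frac{\lambda y\dot P_X}{2P_X}-\cT(\lambda y)\,.
\end{gather}
Since $\dot\epsilon=[2u_{(i}a_{j)};0]$ and $D_k\epsilon=[2u_{(i}K_{j)k};0]$, Eqs.~(\ref{norm}) and (\ref{be}) give
\begin{align}
e+\frac{1-c}{2(1+c)}\,\tau&=e_0-\cT\beta=\big[yK_{ij}+2u_{(i}v_{j)}+(\alpha_1+3Hy)u_iu_j\,;\ \alpha_2\big]\,,\nn\\
(e_0-\cT\beta)^2&=\alpha_1^2+\alpha_2^2+4v_iv^i+2y^2\Sigma^2-12y^2H^2\,,\nn\\
(\cD_i\beta)^2&=\tfrac14[\cD_i(qy)]^2+[\cD_i(\lambda y)]^2+q^2y^2(\Sigma^2+3H^2)\,,\nn\\
\beta\cdot U\beta&=y^2\big[\tfrac14q^2(w+\tfrac14qy^2)-q\lambda(2Q_{uu}-Q)+\lambda^2m_\sigma\big]\,,\nn\\
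\beta^2&=y^2(\tfrac14q^2+\lambda^2)\,.
\end{align}
Collecting all the terms, we arrive at our main result. On every solution satisfying (\ref{cond}), the divergence (\ref{div}) is given by
\begin{equation}\label{main}
b=b_0+b_\phi+b_\sigma\,,
\end{equation}
where
\begin{align}
b_0={}&\frac{53}{45}\,\cG+\frac{87}{40}\,S_{ij}S^{ij}-\frac{79}{240}\,S^2-\frac7{60}\,WS-\frac{29}{10}\,W^2\,,\label{b0}\\[4pt]
b_\phi={}&\frac c{120}\,\hat C^2-\frac{\cG}{360}+\frac c2\,m_\phi^2-\frac{(1-c)^2}{4c}\,y^2m_\phi+\frac{1-c}{2c}\,y^2w+\frac{(1-c^2)^2}{32c^3}\,y^4\nn\\
&+\frac{2c}{1+c}\big(\alpha_1^2+4v_iv^i+2y^2\Sigma^2-12y^2H^2\big)-\frac{c^3}{6(1+c)^3}\,[\cD_i(qy)]^2\nn\\
&-\frac{2(1-c)^2}{3c(1+c)}\,y^2(\Sigma^2+3H^2)+\frac{(1-c)^4}{60c^3(1+c)}\,y^2\Sigma^2\,,\label{bp}\\[4pt]
b_\sigma={}&\frac{C^2}{120}-\frac{\cG}{360}+\frac12\,m_\sigma^2+2Q_{ij}Q^{ij}-Q^2+\frac{1-c}{1+c}\,\lambda y^2(2Q_{uu}-Q)\nn\\
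&+\frac{2c}{1+c}\,\alpha_2^2-\frac{2c^3}{3(1+c)^3}\,[\cD_i(\lambda y)]^2\nn\\
&+\lambda^2y^2\Big[\frac{c(1-c)^2}{15(1+c)^3}\,\Sigma^2-\frac{c^2(m_\sigma+c\,m_\phi)}{(1+c)^2}+\frac{(1-c)^2}{4(1+c)}\,y^2+\frac{c^4\lambda^2y^2}{2(1+c)^3}\Big]\,.\label{bs}
\end{align}
Here $\hat C^2$ is the squared Weyl tensor of $\hat g$. For the non-minimal model, the derivatives of $P$ are listed in (\ref{dict}). For k-essence, with Lagrangian $-R+P(\phi,X)$, the field $\sigma$ is absent and the same derivation gives $b=b_0+b_\phi$. Since the result is local and covariant, it continues to Lorentzian signature. For a timelike gradient, $c$ is then the sound speed.

We now compare the formula with known results and with two calculations that use only the physical modes.

\emph{One cone.} For $S_{ij}=0$ and $W=2\Lambda$ we have $b_0=\frac{53}{45}\cG-\frac{58}5\Lambda^2$, as in \cite{CD}. For a single free scalar, $P=X$, one has $m_\phi=\frac{11}{12}S$ and $R=S/2$. The second line of (\ref{bp}) becomes $2\nabla_i\phi_j\nabla^i\phi^j\simeq-S^2$. Thus
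\begin{equation}
b_0+b_\phi\simeq\tfrac{71}{60}\,\cG+\tfrac{203}{40}\,R^2\,,
\end{equation}
which reproduces the counterterm of \cite{tHV}. For pure $F(\bar R)$ gravity on the sphere, $b_0+b_\sigma$ gives $-B/2=\frac{97}{20}+4\xi-\frac83\xi^2$, with $\xi=F/(\bar R^2F_{RR})$. This is Eq.~(68) of the first paper in \cite{RS}.

\emph{The Einstein static universe.} Take $P=P(\sigma,X)$ on Lorentzian $\mathbb R\times S^3$ of unit radius, with $\sigma$ constant and $\phi$ linear in time. Then $y^2=-4$, $W=4$, $R=6$, $w=m_\phi=-5$ and $Q_{uu}=Q=2\lambda$, while $c$, $\lambda$ and $m_\sigma$ are arbitrary. Equation (\ref{main}) gives
\begin{equation}\label{static}
b=-15+\frac c2\Big(4+\frac1{c^2}\Big)^2+\frac{m_\sigma^2}2
+\frac{4c\lambda^2(1+2c-4c^2+c\,m_\sigma)}{(1+c)^2}+\frac{8c^4\lambda^4}{(1+c)^3}\,.
\end{equation}
On the other hand, the gravitons at level $l$ have squared frequency $l^2-1$ and multiplicity $2(l^2-4)$ \cite{static}. The scalar modes have multiplicity $l^2$. Solving the constraints in the Newtonian gauge, one finds that the density perturbation and $\eta$ have the matrix of squared frequencies
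\begin{equation}
{\cal M}=\begin{pmatrix}c^2(l^2-4)-1&-\lambda c^2(l^2-4)\\-4\lambda c^2&l^2+m_\sigma+4\lambda^2c^2\end{pmatrix}.
\end{equation}
The logarithmic divergence of the vacuum energy is fixed by the $1/l$ term in the large-$l$ expansion of
\begin{equation}
2(l^2-4)\sqrt{l^2-1}+l^2\big(\tr{\cal M}+2\sqrt{\det{\cal M}}\,\big)^{1/2}\,.
\end{equation}
This term must be $-b/(4l)$, as one sees from a free scalar. The expansion reproduces (\ref{static}) for all values of the three parameters.

\emph{Flat FRW solutions of k-essence.} Let the scale factor $r(t)$ and the sound speed $c(t)$ be arbitrary, $t$ being Euclidean time. Put
\begin{equation}
Y=-\dot H=\tfrac14y^2\,,\qquad \Theta=\frac d{dt}\ln\frac{ry}{\sqrt c}\,,\qquad
\Xi(\Theta)=\dot\Theta+\Theta^2+(H-\dot n)\Theta\,.
\end{equation}
The field equations and the time derivative of the scalar equation give $W=2Y-6H^2$, $w=9Y-4H^2$ and $m_\phi=Y+\Xi/c^2$. Apart from a multiple of $\cG$,
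\begin{equation}
b_0+b_\phi=(2H^2-Y)^2+\frac{16Y}c\,(Y-2H\Theta-H^2)+\frac{2Y}{c^2}\,(\Xi+\Theta^2)+\frac{(\Xi-Y)^2+4Y\Theta^2}{2c^3}\,.
\end{equation}
The second and third terms are the divergences of $-16YHu^i/c$ and $2Y\Theta u^i/c^2$. Where $H\neq0$, we add to the last term the divergence of $\frac23c^{-3}[(\Theta+Y/H)^3-\Theta^3]u^i$ and get
\begin{equation}
b_0+b_\phi\simeq(\dot H+2H^2)^2+\frac1{2c^3}\,\big[\Xi(\Theta+Y/H)\big]^2\,.
\end{equation}
The first term is the divergence of the two tensor polarizations. The second is that of the Mukhanov--Sasaki mode \cite{GM}, whose potential in the sound time $\int c\,dt/r$ is $z''/z$, with $z=ry/(H\sqrt c)$. The covariant and the reduced calculations therefore agree.

\section{De Sitter space with a dynamical scalar}\label{S6}

Consider first the model (\ref{model}) on the sphere with a constant scalar and $V'=0$, which is case (b) of \cite{CENO}. Then $y=0$, $c=1$, and (\ref{main}) reduces to
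\begin{equation}
B=-\frac{572}{45}+\frac1{12}\Big(\frac{12M_\sigma^2}{\bar R}-2\Big)^2+\frac1{12}\Big(\frac{12V''}{\bar R}-2\Big)^2\,,\qquad
M_\sigma^2=-\frac13\Big(\bar R+\frac{1-f'V}{f''V}\Big)\,.
\end{equation}
This is the contribution of Einstein gravity and two free scalars, as found there.\footnote{After $f\to-f$, the inequality $M_\sigma^2>0$ is the classical stability condition of \cite{CENO}. The quantity $M_0^2$ printed in that paper has the opposite overall sign.}

We now turn to the solution (\ref{sol}), on which the scalar is not constant, and put $\nu=11/[300f''(12)]$. All background quantities depend only on $x$. Hence $\Sigma_{ij}$, $a_i$, the transverse gradients of scalars and both Weyl tensors vanish. A dot means $\sqrt{(1-x^2)/\Phi}\;d/dx$, and $H=\dot r/r$ with $r^2=\Phi(1-x^2)$. From (\ref{dict}),
\begin{equation}
y=\frac{\phi_0\sqrt{1-x^2}}\Phi\,,\qquad
\frac1{c^2}=1-\frac{3\nu\phi_0^2(1-x^2)}{11L}\,,\qquad
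\sqrt3\,\lambda=-1+\frac{30\nu N}{11L}\,.
\end{equation}
The divergence is thus given, exactly in $\phi_0$, by the integral of an explicit algebraic function:
\begin{equation}\label{quad}
B=\frac18\int_{-1}^1dx\,(1-x^2)\,\Phi^2\,b=\frac16\,\langle\Phi^2b\rangle_S\,,
\end{equation}
where $\langle\ \rangle_S$ is the average over the unit sphere.

Let us evaluate the first correction due to the gradient. We have $\langle x^2\rangle_S=1/5$, so that $\Upsilon\equiv\langle\Phi y^2\rangle_S=32\phi_0^2/55$ at leading order. Up to $O(\phi_0^4)$,
\begin{gather}
\langle\Phi W\rangle_S=6-\tfrac14\Upsilon\,,\qquad \langle\Phi R\rangle_S=12\,,\qquad
\langle c\rangle_S=1+\tfrac1{20}\nu\Upsilon\,,\qquad \langle\Phi(\cR-R)\rangle_S=-\tfrac3{10}\nu\Upsilon\,,\nn\\
\langle\Phi m_\phi\rangle_S=-6+\big(1-\tfrac7{20}\nu\big)\Upsilon\,,\qquad
\langle\Phi m_\sigma\rangle_S=-6-\tfrac{10}3\nu+\big(\tfrac{17}{36}\nu-\tfrac16\big)\Upsilon\,,\nn\\
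\langle\Phi^2(\alpha_1^2-12y^2H^2)\rangle_S=-2\Upsilon\,,\qquad
\langle\Phi^2\alpha_2^2\rangle_S=\tfrac13(\nu-3)^2\Upsilon\,,\qquad
\langle\Phi\lambda^2y^2\rangle_S=\tfrac13(\nu-1)^2\Upsilon\,.
\end{gather}
The first-order contributions of $b_0$, $b_\phi$ and $b_\sigma$ to $\langle\Phi^2b\rangle_S$ are, respectively,
\begin{equation}
8\Upsilon\,,\qquad (3\nu-8)\Upsilon\,,\qquad \big(5-6\nu-\tfrac{43}{54}\nu^2+\tfrac5{18}\nu^3\big)\Upsilon\,.
\end{equation}
We finally get
\begin{equation}
B=-\frac{437}{45}+\frac{(9+5\nu)^2}{27}+\frac{8\phi_0^2}{4455}\,\big(270-162\nu-43\nu^2+15\nu^3\big)+O(\phi_0^4)\,.
\end{equation}
For the power law $f=(\bar R/12)^{-6/5}$ one has $\nu=2$, and $B=\frac{494}{135}-\frac{848}{4455}\phi_0^2+O(\phi_0^4)$.

\section{Conclusion}\label{S7}

We have obtained the on-shell one-loop counterterm of $F(R,\phi,X)$ gravity on an arbitrary non-degenerate solution. It includes the loops of the graviton, of the scalaron $\sigma$ and of the matter scalar, with all their mixings, and it is exact in the sound speed and its derivatives. For the non-minimal model this solves, at the level of the logarithmic term, the problem of a dynamical background scalar posed in \cite{CENO}, and it does so without restricting the metric to de Sitter space. The coefficient $B$ is the gauge-independent counterpart of the logarithmic coefficients from which the induced cosmological constant was computed there. The counterterm of gravitating k-essence is a special case, and formula (\ref{mix}) applies to any other system whose Hessian has the form (\ref{block}).

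Two problems remain. The finite part of the effective action is defined by the determinants of Sect.~\ref{S3}, but it is non-local and has to be evaluated separately on each background. The degenerate cases excluded by (\ref{cond}), such as a linear coupling $f''=0$ or a background with $f=0$, lead to a different principal symbol and need their own analysis.

\end{document}
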